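# The Asymptotic Gap of Dynamic Averaging on Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dynamic averaging, each step adds a random weight $W$ to a uniformly random edge of an $n$-node graph, and the two endpoints then share their total load equally. The gap is the largest load minus the smallest. On the cycle, Alistarh, Nadiradze and Sabour bounded its expectation by $O(\sqrt n\log n)$ when $\sigma^2=\mathbb E W^2$ is finite. Kraizberg recently showed that the order is $\sqrt n$ for weights bounded away from zero and infinity.

We determine the constant and the limit law, assuming only a finite second moment. After $t\gg n^3$ steps, the gap divided by $\sigma\sqrt n$ converges to the range of a Brownian bridge, and the expected gap is $(1+o(1))\,\sigma\sqrt{\pi n/2}$. For bounded weights and $t\ge n^3\log n$, the additive error is $O(\log n)$.

The proof compares the gap with the range of an explicit Gaussian field, on every regular graph and at every time. The comparison also gives the asymptotics on the cycle before equilibrium, and the order of the equilibrium gap on every regular graph of bounded degree.

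## 1 Introduction

Averaging along edges is one of the simplest ways to balance load in a network. If the total load is fixed, the loads converge to their mean. If new load keeps arriving, the arrivals maintain an imbalance whose size depends on the graph. The cycle is a basic test case, because load spreads slowly along it.

Alistarh, Nadiradze and Sabour [3] studied this process on the $n$-cycle, with independent weights satisfying $\mathbb EW^2\le1$. They proved that $\mathbb E\,\mathrm{Gap}(t)=O(\sqrt n\log n)$ and conjectured that the true order is $\sqrt n$. For unit weights, Berenbrink, Hintze, Hosseinpour, Kaaser and Rau [5] improved the bound to $O(\sqrt{n\log n})$. Kraizberg [9] then proved $O(\sqrt n)$ for every sequence of weights in $[0,1]$. He also proved a matching lower bound at large times for weights bounded away from zero, which settles the conjecture for such weights.

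These results give neither the constant nor the distribution of the gap. Under the second-moment hypothesis of [3], the best upper bound we know of is still $O(\sqrt n\log n)$.

**Contribution.** Let $R$ be the maximum minus the minimum of a standard Brownian bridge. For any fixed weight distribution with $0<\sigma^2=\mathbb EW^2<\infty$, we show that on the cycle
$$
\frac{\mathrm{Gap}(t)}{\sigma\sqrt n}\ \xrightarrow{\ d\ }\ R,\qquad \mathbb E\,\mathrm{Gap}(t)=(1+o(1))\,\sigma\sqrt{\frac{\pi n}{2}},
$$
as $n\to\infty$ and $t/n^3\to\infty$ (Theorem 4.2). The upper bound on the expectation holds at all times. For bounded weights and $t\ge n^3\log n$, we obtain
$$
\mathbb E\,\mathrm{Gap}(t)=\sigma\sqrt{\pi n/2}+O(\log n).
$$
We also find how the gap grows. For bounded weights and $n\log^2n\ll t\ll n^3$, Theorem 4.3 gives
$$
\mathbb E\,\mathrm{Gap}(t)=(2+o(1))\,\sigma\Big(\frac{t}{\pi n}\Big)^{1/4}\sqrt{\log (n^3/t)}.
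$$

**Technical Argument.** Chaining bounds for the loads lose a constant factor, so we approximate the load vector itself. There are three steps.

First, we keep the arrivals but replace each random averaging operation by its expectation. A potential argument shows that, on the cycle, this changes each load by only $O(1)$, with an exponential tail when the weights are bounded.

Second, the resulting vector is a sum of independent vectors, which we replace one at a time by Gaussian vectors. The cost is a sum of third moments of the heat kernel. This sum is $O(\log n)$ on every regular graph.

Third, we remove the boundedness assumption. With only two moments, a single weight can create a peak of height close to $\sqrt n$. We show that tall peaks are few and narrow, so that they seldom overlap.

**Extensions and Overview.** Sections 2 and 3 carry out the first two steps on an arbitrary regular graph. Section 4 treats the cycle, with the third step deferred to Appendix A. Appendix B shows that, for unit weights on any regular graph that has bounded degree or is edge-transitive, the expected equilibrium gap is
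$$
\Theta\Big(\sqrt{t_{\rm cov}/n}+\log n\Big),
$$
where $t_{\rm cov}$ is the cover time. The upper bound here is due to [9]. The matching lower bound is new.

**Related Work.** The closest work is [9]. It bounds exponential moments of load differences using a resistance energy with a Euclidean correction, and then applies generic chaining. Our Lemma 2.1 uses the same two quadratic forms and the same voltage bound. The difference is that we apply the resistance energy to the *deviation of the averaging process from its mean*. The resulting estimate depends only on the resistances across single edges.

Expanding the loads as products of averaging matrices is standard; see [5]. For the static averaging process and its concentration around its mean, see [2, 14]. Lindeberg's method with a smoothed maximum, and the use of the stability of its derivatives, come from work of Chatterjee [6] and of Chernozhukov, Chetverikov and Kato [7]. The scale-dependent truncation in Appendix A is in the spirit of Ossiander [13].

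## 2 Averaging on Regular Graphs: Comparison with Diffusion

**Preliminaries.** Let $G=(V,E)$ be a connected simple $d$-regular graph with $n\ge3$ nodes and $m=nd/2$ edges. All loads start at zero. Each step independently draws a uniform edge $\{u,v\}$ and an independent copy $w$ of a real random variable $W$. It sets both $x_u$ and $x_v$ to $(x_u+x_v+w)/2$.

We write $\operatorname{osc}(y)=\max_u y_u-\min_u y_u$. This is a seminorm, and $\mathrm{Gap}(t)=\operatorname{osc}(x(t))$. Throughout, $\sigma^2=\mathbb EW^2<\infty$, logarithms are natural, and $C,c>0$ are absolute constants that may change between occurrences.

Let $\delta_u$ be the indicator vector of $u$. For an edge $e=\{u,v\}$, oriented arbitrarily, put
$$
a_e=\tfrac12(\delta_u+\delta_v),\qquad b_e=\delta_u-\delta_v,\qquad A_e=I-\tfrac12b_eb_e^{\mathsf T}.
$$
A step maps $x$ to $A_ex+wa_e$. Let $L=\sum_eb_eb_e^{\mathsf T}$ be the Laplacian, $L^+$ its pseudoinverse and $\lambda$ its smallest positive eigenvalue. Let $\Pi$ be the projection onto $\mathbf 1^\perp$. Define
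$$
P=\mathbb EA_e=I-\frac{L}{nd},\qquad H=\frac d2L^+ .
$$
The eigenvalues of $L$ lie in $[0,2d]$, so $P$ is a symmetric stochastic matrix with $0\preceq P\preceq I$. Direct computation gives
$$
\mathbb Ea_e=\frac{\mathbf 1}n,\qquad \mathbb E\,a_ea_e^{\mathsf T}=\frac1n\Big(I-\frac L{2d}\Big)\preceq\frac In,\qquad H(I-P)=\frac{\Pi}{2n}. \tag{1}
$$

The effective resistance across $e$ is $\langle b_e,L^+b_e\rangle\le1$. Set
$$
\rho=\max\Big\{1,\ \max_e\,\langle b_e,Hb_e\rangle\Big\}\le d/2 .
$$
The edge resistances sum to $\operatorname{tr}(L^+L)=n-1$. Hence $\rho=1$ on edge-transitive graphs, including the cycle.

Fix $t$ and label the steps by their *age*, so that $(e_0,w_0)$ is the last step and $(e_{t-1},w_{t-1})$ is the first. Then
$$
x(t)=\sum_{s<t}w_s\,A_{e_0}\cdots A_{e_{s-1}}a_{e_s}.
$$
We compare this vector with
$$
Y=\sum_{s<t}w_sP^sa_{e_s},\qquad\text{and put}\qquad Z=x(t)-Y.
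$$
Write $\mathbb E_s$ for expectation conditional on $(e_j,w_j)_{j<s}$. For a fixed node $u$, let
$$
f_s=A_{e_{s-1}}\cdots A_{e_0}\delta_u,\qquad g_s=f_s-P^s\delta_u,\qquad Q=\frac1n\sum_{s<t}\|g_s\|_2^2 .
$$
Both $f_s$ and $P^s\delta_u$ are probability vectors. Since all the matrices are symmetric,
$$
Z_u=\sum_{s<t}w_s\langle a_{e_s},g_s\rangle. \tag{2}
$$

We begin by bounding $Q$.

**Lemma 2.1.** *We have $\mathbb EQ\le\rho$ and $\mathbb E\,e^{Q/(18\rho)}\le e^{2/9}$.*

*Proof.* Let $D_s=\langle b_{e_s},f_s\rangle$ and $\mathcal E_s=\mathbb E_sD_s^2$. We have $|D_s|\le1$ and $\|f_{s+1}\|_2^2=\|f_s\|_2^2-D_s^2/2$. Therefore, for every sequence of edges,
$$
\sum_sD_s^2\le2. \tag{3}
$$
Next, $g_{s+1}=Pg_s+\eta_s$, where $\eta_s=\zeta_s-\mathbb E_s\zeta_s$ and $\zeta_s=-\frac12D_sb_{e_s}$.

Consider the potential $\phi_s=\langle g_s,Hg_s\rangle$. By (1), and since $g_s\perp\mathbf 1$,
$$
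\langle Pg_s,HPg_s\rangle\le\langle g_s,HPg_s\rangle=\phi_s-\frac{\|g_s\|_2^2}{2n}.
$$
Setting $M_s=2\langle\eta_s,HPg_s\rangle$ and $N_s=\langle\eta_s,H\eta_s\rangle$, we get
$$
\phi_{s+1}\le\phi_s-\frac{\|g_s\|_2^2}{2n}+M_s+N_s.
$$
As $\phi_0=0$ and $\phi_t\ge0$, it follows that
$$
Q/2\le\sum_{s<t}(M_s+N_s). \tag{4}
$$

The function $Hb_e$ is harmonic away from the endpoints of $e$. By the maximum principle, $\operatorname{osc}(Hb_e)=\langle b_e,Hb_e\rangle\le\rho$. Since $Pg_s$ is a difference of two probability vectors, $|\langle Hb_e,Pg_s\rangle|\le\rho$. Now $M_s$ is $-D_s\langle Hb_{e_s},Pg_s\rangle$ minus its conditional mean, so
$$
\mathbb E_sM_s=0,\qquad |M_s|\le2\rho,\qquad \mathbb E_sM_s^2\le\rho^2\mathcal E_s .
$$
Also $\langle\zeta_s,H\zeta_s\rangle\le\rho D_s^2/4$, which gives
$$
0\le N_s\le\rho,\qquad \mathbb E_sN_s\le\rho\,\mathcal E_s/4 .
$$
Taking expectations in (4) and using (3) proves that $\mathbb EQ\le\rho$.

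For the exponential moment, let $U_s=(M_s+N_s)/\rho-D_s^2$. The estimates above yield
$$
|U_s|\le3,\qquad \mathbb E_sU_s\le-\tfrac34\mathcal E_s,\qquad \mathbb E_sU_s^2\le3\big(1+\tfrac14+1\big)\mathcal E_s=\tfrac{27}4\mathcal E_s.
$$
Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $\mathbb E_se^{U_s/9}\le1-\mathcal E_s/12+\mathcal E_s/12=1$. Thus $\mathbb E\exp(\sum_sU_s/9)\le1$. Finally, (3) and (4) give $\sum_sU_s\ge Q/(2\rho)-2$. ∎

**Lemma 2.2.** *For every $u$, $\mathbb EZ_u^2\le\rho\sigma^2$. If $|W|\le1$, then $\mathbb E\|Z\|_\infty\le9\sqrt\rho\,\log(3n)$.*

*Proof.* By (1), the terms of (2) are martingale differences with conditional variance at most $\sigma^2\|g_s\|_2^2/n$. Hence $\mathbb EZ_u^2\le\sigma^2\mathbb EQ\le\rho\sigma^2$.

If $|W|\le1$, these terms are bounded by $1$. For $\theta=\pm(18\rho)^{-1/2}$, the inequality $e^z\le1+z+z^2$ then gives $\mathbb E\,e^{\theta Z_u-\theta^2Q}\le1$. By Cauchy–Schwarz and Lemma 2.1,
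$$
\mathbb E\,e^{\theta Z_u/2}\le\big(\mathbb E\,e^{\theta^2Q}\big)^{1/2}\le e^{1/9}.
$$
Summing over $u$ and both signs, and applying Jensen's inequality, we obtain $\mathbb E\|Z\|_\infty\le2\sqrt{18\rho}\,\log(2ne^{1/9})$. ∎

## 3 Gaussian Approximation of the Gap for Bounded Weights

Let $\Gamma_t$ be the centered Gaussian vector with covariance $H(I-P^{2t})$, and let $\Gamma_\infty$ have covariance $H$. Thus $\Gamma_\infty$ is $\sqrt{d/2}$ times the zero-average Gaussian free field on $G$. We will show that $\mathrm{Gap}(t)$ is close to $\sigma\operatorname{osc}(\Gamma_t)$ in the Wasserstein distance
$$
d_1(U,U')=\sup\big\{|\mathbb E\psi(U)-\mathbb E\psi(U')|:\ \psi\text{ is 1-Lipschitz}\big\}.
$$
This distance is at least $|\mathbb EU-\mathbb EU'|$, and it is at most $\mathbb E|U-U'|$ under any coupling.

We can realize $\Gamma_\infty$ as $\Gamma_t$ plus an independent Gaussian vector of covariance $HP^{2t}\preceq e^{-2\lambda t/(nd)}H$. By Jensen's inequality, the expected oscillation of a centered Gaussian vector is monotone in its covariance. Therefore
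$$
\mathbb E\operatorname{osc}\Gamma_t\le\mathbb E\operatorname{osc}\Gamma_\infty,\qquad d_1(\operatorname{osc}\Gamma_t,\operatorname{osc}\Gamma_\infty)\le e^{-\lambda t/(nd)}\,\mathbb E\operatorname{osc}\Gamma_\infty. \tag{5}
$$

The first lemma is a form of the known return-probability bound for regular graphs [1, 11]. We include a proof for our matrix $P$.

**Lemma 3.1.** *Let $\kappa_s=\max_{u,v}|P^s(u,v)-1/n|$. Then $\sum_{s\ge0}\kappa_s^2\le Cn\log n$.*

*Proof.* The matrix $\Pi P^s$ is positive semidefinite, so the maximum defining $\kappa_s$ is attained on the diagonal. Also $\kappa_s\le1$, and $\kappa_s$ is nonincreasing in $s$.

Along a shortest path $u_0,u_1,\dots$, the nodes $u_0,u_3,u_6,\dots$ have disjoint neighborhoods. So the diameter is at most $3n/d$. For $h\perp\mathbf 1$, Cauchy–Schwarz along a path gives
$$
\|h\|_2^2\le n\operatorname{osc}(h)^2\le(3n^2/d)\langle h,Lh\rangle.
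$$
Thus $\lambda\ge d/(3n^2)$ and $\kappa_s\le e^{-s/(3n^3)}$. The terms with $s\ge n^4$ therefore sum to at most $C$.

Now let $h=p-\mathbf 1/n$, where $p$ is a probability vector, and suppose that $M=\max h=h(u_0)>0$. We claim that
$$
\langle h,Lh\rangle\ge dM^3/40. \tag{6}
$$
The set $S=\{h>M/2\}$ is a proper subset of $V$ with $|S|\le2/M$.

**Case 1.** $|S|\le d/2$. Then $u_0$ has at least $d/2$ neighbors outside $S$, so $\langle h,Lh\rangle\ge dM^2/8$. This suffices, since $M\le1$.

**Case 2.** $|S|>d/2$. Take a shortest path $u_0,\dots,u_\ell$ from $u_0$ to $V\setminus S$. The neighborhoods of $u_0,\dots,u_{\ell-2}$ lie in $S$, so
$$
\ell\le1+3|S|/d\le5|S|/d\le10/(dM).
$$
Hence $\langle h,Lh\rangle\ge M^2/(4\ell)\ge dM^3/40$.

For $j\ge1$, apply (6) to $h=\Pi P^{2j}\delta_u$, choosing $u$ so that $M=\kappa_{2j}$. Since $z^{2j}(1-z)\le1/(2j)$ on $[0,1]$,
$$
\kappa_{2j}^3\le40n\langle h,(I-P)h\rangle\le\frac{20n}{j}\|\Pi P^j\delta_u\|_2^2=\frac{20n}j\,\kappa_{2j}.
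$$
It follows that $\kappa_s^2\le Cn/(n+s)$ for all $s$. Summing over $s<n^4$ completes the proof. ∎

In the next lemma, it is important that the maximum over coordinates lies outside the expectation.

**Lemma 3.2.** *Let $\xi_0,\dots,\xi_{t-1}$ be independent centered vectors in $\mathbb R^V$ with $\|\xi_s\|_\infty\le1$. Let $\gamma_0,\dots,\gamma_{t-1}$ be independent centered Gaussian vectors with the same covariances. With $\beta_s=\max_u\mathbb E|\xi_s(u)|^3$, we have*
$$
d_1\Big(\operatorname{osc}\sum_s\xi_s,\ \operatorname{osc}\sum_s\gamma_s\Big)\le C\Big(\log n+\sum_s\beta_s\Big).
$$

*Proof.* Let $F(y)=\log\sum_{u,v}e^{y_u-y_v}$, so that $0\le F-\operatorname{osc}\le2\log n$. Given a 1-Lipschitz function $\psi$, let $\tilde\psi$ be its convolution with the standard normal density. Then $|\tilde\psi-\psi|\le1$, and the first three derivatives of $\tilde\psi$ are bounded by $C$. The function $\Phi=\tilde\psi\circ F$ is within $1+2\log n$ of $\psi\circ\operatorname{osc}$, so it suffices to compare the expectations of $\Phi$.

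Let $\pi_y$ be the probability measure on pairs $(u,v)$ proportional to $e^{y_u-y_v}$. For a vector $z$, put $\hat z(u,v)=z_u-z_v$. The first three derivatives of $\theta\mapsto F(y+\theta z)$ are the first three cumulants of $\hat z$ under $\pi_{y+\theta z}$. By the chain rule and Hölder's inequality,
$$
\Big|\frac{d^3}{d\theta^3}\Phi(y+\theta z)\Big|\le C\,\pi_{y+\theta z}\big(|\hat z|^3\big).
$$
The density of $\pi_{y+\theta z}$ with respect to $\pi_y$ is $e^{\theta\hat z}/\pi_y(e^{\theta\hat z})$. By Jensen's inequality, it is at most $e^{|\hat z-\pi_y(\hat z)|}$ for $0\le\theta\le1$. Hence $\Phi(y+z)$ differs from its second-order Taylor polynomial at $y$ by at most
$$
C\sum_{u,v}\pi_y(u,v)\,|\hat z(u,v)|^3\,e^{|\hat z(u,v)-\pi_y(\hat z)|}. \tag{7}
$$

Fix $y$. For $z=\xi_s$, the exponential factor is at most $e^4$, so (7) has expectation at most $C\beta_s$. For $z=\gamma_s$, the variables $\hat z(u,v)$ and $\hat z(u,v)-\pi_y(\hat z)$ are centered Gaussians, with standard deviations at most $2\beta_s^{1/3}$ and $4$ respectively. By Cauchy–Schwarz, (7) again has expectation at most $C\beta_s$.

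Take the two families to be independent, and condition on $y=\sum_{j<s}\gamma_j+\sum_{j>s}\xi_j$. The two Taylor polynomials have equal expectations, so
$$
|\mathbb E\Phi(y+\xi_s)-\mathbb E\Phi(y+\gamma_s)|\le C\beta_s.
$$
Summing over $s$ proves the lemma. ∎

Combining these lemmas with Section 2 gives the general approximation.

**Theorem 3.3.** *If $|W|\le1$, then on every connected regular graph and for every $t\ge0$,*
$$
d_1\big(\mathrm{Gap}(t),\ \sigma\operatorname{osc}\Gamma_t\big)\le C\sqrt\rho\,\log n .
$$

*Proof.* By Lemma 2.2, $\mathbb E|\mathrm{Gap}(t)-\operatorname{osc}Y|\le2\mathbb E\|Z\|_\infty\le C\sqrt\rho\log n$.

We have $\operatorname{osc}Y=\operatorname{osc}\sum_s\xi_s$, where $\xi_s=w_s\Pi P^sa_{e_s}$. These vectors are independent and centered, with entries bounded by $1$. By convexity and regularity,
$$
\mathbb E|\xi_s(u)|^3\le\frac1n\sum_v\Big|P^s(u,v)-\frac1n\Big|^3\le\frac{\kappa_s\kappa_{2s}}n\le\frac{\kappa_s^2}n .
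$$
Lemmas 3.1 and 3.2 now give $d_1(\operatorname{osc}Y,\operatorname{osc}\Gamma')\le C\log n$, where $\Gamma'$ is centered Gaussian with covariance
$$
\frac{\sigma^2}n\,\Pi\Big(I-\frac L{2d}\Big)\sum_{s<t}P^{2s}.
$$

Consider an eigenvector of $L$ with eigenvalue $\ell\in(0,2d]$, and put $p=1-\ell/(nd)$. On it, the covariances of $\sigma\Gamma_t$ and $\Gamma'$ have eigenvalues
$$
\sigma^2(1-p^{2t})\frac d{2\ell}\qquad\text{and}\qquad\sigma^2(1-p^{2t})\frac d{2\ell}\cdot\frac{1-\ell/(2d)}{1-\ell/(2nd)} .
$$
Their difference is
$$
\frac{\sigma^2(1-p^{2t})}4\cdot\frac{1-1/n}{1-\ell/(2nd)}\in\Big[0,\frac14\Big].
$$
So $\sigma\Gamma_t$ is distributed as $\Gamma'$ plus an independent centered Gaussian vector whose coordinates have variance at most $1/4$. That vector has expected oscillation at most $C\sqrt{\log n}$. ∎

## 4 The Gap on the Cycle

In this section $G$ is the cycle on $\mathbb Z/n\mathbb Z$. Then $\rho=1$, $H=L^+$ and $\lambda=4\sin^2(\pi/n)\ge16/n^2$. Let $B$ be a standard Brownian bridge, and let $R=\max B-\min B$. From $\Pr(\max B>z)=e^{-2z^2}$ we get $\mathbb ER=\sqrt{\pi/2}$.

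The variance of $\Gamma_\infty(u+k)-\Gamma_\infty(u)$ is the effective resistance $k(n-k)/n$. Hence $(\Gamma_\infty(k)-\Gamma_\infty(0))_{0\le k\le n}$ has the law of $(\sqrt n\,B(k/n))_{0\le k\le n}$. On each interval $[k,k+1]$, the process $\sqrt n\,B(\cdot/n)$ differs from its linear interpolation by a standard bridge. By the tail formula above, the largest supremum norm among these $n$ bridges has mean at most $C\sqrt{\log n}$. Thus
$$
\mathbb E\operatorname{osc}\Gamma_\infty\le\sqrt{\pi n/2},\qquad d_1(\operatorname{osc}\Gamma_\infty,\sqrt n\,R)\le C\sqrt{\log n}. \tag{8}
$$

To handle large weights we need the following bound, whose constant does not depend on the law of $W$. It is proved in Appendix A.

**Lemma 4.1.** *On the cycle, $\mathbb E\,\mathrm{Gap}(t)\le C\sigma\sqrt n$ for every $t\ge0$.*

We can now prove the main result.

**Theorem 4.2.** *Let $\sigma^2=\mathbb EW^2<\infty$. For $K\ge0$, put*
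$$
\sigma_K^2=\mathbb E\big[W^2\mathbf 1_{|W|>K}\big],\qquad \varepsilon_K=K\log n+\sigma_K\sqrt n.
$$
*On the cycle, for all $n\ge3$, $t\ge0$ and $K\ge0$,*
$$
\mathbb E\,\mathrm{Gap}(t)\le\sigma\sqrt{\pi n/2}+C\varepsilon_K,
$$
$$
d_1\big(\mathrm{Gap}(t),\ \sigma\sqrt n\,R\big)\le C\varepsilon_K+\sigma\sqrt{\pi n/2}\;e^{-8t/n^3}.
$$
*In particular:*

1. *Fix the law of $W$, with $\sigma>0$. If $n\to\infty$ and $t/n^3\to\infty$, then $\mathrm{Gap}(t)/(\sigma\sqrt n)\to R$ in distribution, and $\mathbb E\,\mathrm{Gap}(t)=(1+o(1))\,\sigma\sqrt{\pi n/2}$.*
2. *If $|W|\le1$ and $t\ge n^3\log n$, then $\big|\mathbb E\,\mathrm{Gap}(t)-\sigma\sqrt{\pi n/2}\big|\le C\log n$.*

*Proof.* Run two more processes on the same edges, with weights $w_s\mathbf 1_{|w_s|\le K}$ and $w_s\mathbf 1_{|w_s|>K}$. Call their gaps $\mathrm{Gap}'$ and $\mathrm{Gap}''$. The loads are linear in the weights, so Lemma 4.1 gives
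$$
\mathbb E|\mathrm{Gap}(t)-\mathrm{Gap}'(t)|\le\mathbb E\,\mathrm{Gap}''(t)\le C\sigma_K\sqrt n .
$$
Let $\sigma'=(\sigma^2-\sigma_K^2)^{1/2}$. Theorem 3.3, rescaled by $K$, gives $d_1(\mathrm{Gap}'(t),\sigma'\operatorname{osc}\Gamma_t)\le CK\log n$; this is trivial when $K=0$. Moreover $0\le\sigma-\sigma'\le\sigma_K$, and $\mathbb E\operatorname{osc}\Gamma_t\le\sqrt{\pi n/2}$ by (5) and (8). Altogether,
$$
d_1(\mathrm{Gap}(t),\sigma\operatorname{osc}\Gamma_t)\le C\varepsilon_K .
$$
Both inequalities now follow from (5) and (8), since $\sigma\sqrt{\log n}\le(K+\sigma_K)\sqrt{\log n}\le\varepsilon_K$.

For item 1, take $K=n^{1/4}$, so that $\sigma_K\to0$ and $\varepsilon_K=o(\sqrt n)$. For item 2, take $K=1$. ∎

The limit $R$ has Kuiper's distribution [10]:
$$
\Pr(R>z)=2\sum_{k\ge1}(4k^2z^2-1)e^{-2k^2z^2},\qquad z>0.
$$

Since Theorem 3.3 holds at all times, it also describes the gap before equilibrium.

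**Theorem 4.3.** *Fix a bounded $W$ with $\sigma>0$. If $t/(n\log^2n)\to\infty$ and $t/n^3\to0$, then on the cycle*
$$
\mathbb E\,\mathrm{Gap}(t)=(2+o(1))\,\sigma\Big(\frac t{\pi n}\Big)^{1/4}\sqrt{\log(n^3/t)} .
$$

*Proof.* Put $\tau=t/n$ and $N=n/\sqrt\tau$. Both tend to infinity. Each coordinate of $\Gamma_t$ has variance
$$
v=\frac1n\sum_{\substack{-n/2<k\le n/2\\k\ne0}}\frac{1-\big(1-\frac2n\sin^2\frac{\pi k}n\big)^{2t}}{4\sin^2\frac{\pi k}n}.
$$
Regard $v/\sqrt\tau$ as a Riemann sum in $z=2\pi k/N$. Its integrand is dominated by $C\min\{1,z^{-2}\}$, so
$$
\frac v{\sqrt\tau}\to\frac1{2\pi}\int_{\mathbb R}\frac{1-e^{-z^2}}{z^2}\,dz=\frac1{\sqrt\pi}.
$$
We show that $\mathbb E\max\Gamma_t=(1+o(1))\sqrt{2v\log N}$. Fix $0<\epsilon<1$.

For the lower bound, (1) and Lemma A.1 show that two coordinates at distance $j\ge1$ have covariance
$$
\frac1{2n}\sum_{s<2t}\Big(P^s(0,j)-\frac1n\Big)\le\frac{\tau}{2j}.
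$$
For large $n$, choose $\lfloor\epsilon N/2\rfloor$ nodes at mutual distance at least $\sqrt\tau/\epsilon$. Their covariances are at most $\epsilon\sqrt\tau/2\le\epsilon v$. The Sudakov–Fernique inequality, comparing them with independent Gaussians of variance $(1-\epsilon)v$, gives
$$
\mathbb E\max\Gamma_t\ge(1-o(1))\sqrt{2(1-\epsilon)v\log N}.
$$

For the upper bound, cut the cycle into at most $CN/\epsilon$ arcs of length at most $\epsilon\sqrt\tau$. The expected maximum over their left endpoints is at most $\sqrt{2v\log(CN/\epsilon)}$. An increment of $\Gamma_t$ over distance $j$ has variance at most $j$. By Sudakov–Fernique comparison with Brownian motion, the largest increment from the left endpoint within one arc has mean at most $(\epsilon\sqrt\tau)^{1/2}$. By Gaussian concentration, it is sub-Gaussian about its mean with variance parameter $\epsilon\sqrt\tau$. Its maximum over all arcs thus has mean at most $C\sqrt{\epsilon v\log(CN/\epsilon)}$.

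Letting $\epsilon\to0$ and using symmetry, we get
$$
\mathbb E\operatorname{osc}\Gamma_t=(2+o(1))(\tau/\pi)^{1/4}\sqrt{\log(n^2/\tau)}.
$$
This is of larger order than $\log n$: for $\tau\le n$ use $\tau\gg\log^2n$, and for $\tau>n$ use $\tau^{1/4}\gg\log n$. Theorem 3.3 completes the proof. ∎

## 5 Discussion and Future Work

For unit weights, the simulations in [3] place the long-run average gap between $\sqrt n$ and $1.4\sqrt n$. This is consistent with our constant $\sqrt{\pi/2}\approx1.2533$.

The factor $\log n$ in Theorem 3.3 cannot be improved in general. On the complete graph, $\mathbb E\operatorname{osc}\Gamma_\infty=O(\sqrt{\log n})$, while the expected gap for unit weights is $\Omega(\log n)$ by Lemma B.1. We do not know the true order of the error on the cycle. On the two-dimensional torus, the Gaussian term and the error both have order $\log n$, so our method does not identify the constant there.

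**Two-choice allocation.** In the two-choice process, each ball goes to the less loaded endpoint of a random edge. Okechukwu [12] proved that its expected gap on the cycle is $\Omega(\sqrt n)$ after $n^3$ steps. It would be interesting to know whether this process also has a Brownian bridge limit. Our proof relies on the linearity of averaging and does not apply to it.

## Appendix A. The Gap on the Cycle, Unbounded Weights

We prove Lemma 4.1. By scaling, assume that $\sigma=1$. Write $|j|$ for the distance from $j$ to $0$ on the cycle. Put $p_s(j)=P^s(0,j)$ and $r_s=\sqrt{1+s/n}$. Informally, $r_s$ is the distance over which a weight of age $s$ has spread.

**Lemma A.1.** *For all $s$ and $j$,*
$$
\Big|p_s(j)-\frac1n\Big|\le\frac C{r_s},\qquad|p_s(j+1)-p_s(j)|\le\frac C{r_s^2},\qquad p_s(j)\le\frac1{2|j|}\quad(j\ne0).
$$

*Proof.* We have $p_s(j)=\frac1n\sum_{-n/2<k\le n/2}\nu_k^se^{2\pi ijk/n}$, where
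$$
0\le\nu_k=1-\tfrac2n\sin^2(\pi k/n)\le e^{-8k^2/n^3}.
$$
The first two bounds are trivial for $s\le n$. For $s>n$, they follow from $\sum_{k\ge1}e^{-ak^2}\le Ca^{-1/2}$ and $\sum_{k\ge1}ke^{-ak^2}\le1/a$, with $a=8s/n^3$.

For the third, $\nu_k^s$ lies in $[0,1]$ and is nonincreasing in $|k|$. Its total variation around the cycle is therefore at most $2$. Summation by parts gives $|1-e^{2\pi ij/n}|\,p_s(j)\le2/n$, and $|1-e^{2\pi ij/n}|\ge4|j|/n$. ∎

Write $e_s=\{y_s,y_s+1\}$ and $q_s=P^sa_{e_s}$, so that $Y=\sum_sw_sq_s$. Define
$$
\alpha_s=\frac{|w_s|}{r_s\sqrt n}=\frac{|w_s|}{\sqrt{n+s}}.
$$
Call step $s$ *light* if $\alpha_s\le(r_s/n)^{1/8}$, and *heavy* otherwise. This classification does not depend on the edges. Split $Y=Y^{\rm light}+Y^{\rm heavy}$ accordingly.

**Lemma A.2.** *We have $\mathbb E\operatorname{osc}Y^{\rm light}\le C\sqrt n$.*

*Proof.* Fix $u$ and $1\le k\le n$, and let $b=\delta_{u+k}-\delta_u$. Then $\langle b,Y^{\rm light}\rangle=\sum_s\Delta_s$, where the variables
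$$
\Delta_s=w_s\mathbf 1_{\{s\text{ light}\}}\langle b,q_s\rangle
$$
are independent and centered. By (1),
$$
\sum_s\mathbb E\Delta_s^2\le\frac1n\sum_{s\ge0}\|P^sb\|_2^2\le\frac1n\sum_{s\ge0}\langle b,P^sb\rangle=2\langle b,Hb\rangle\le2k .
$$
By Lemma A.1,
$$
|\Delta_s|\le C\sqrt n\,(r_s/n)^{1/8}\min\{1,k/r_s\}\le C\sqrt n\,(k/n)^{1/8}.
$$
Consequently,
$$
\mathbb E\langle b,Y^{\rm light}\rangle^4\le3(2k)^2+Cn(k/n)^{1/4}\cdot2k\le Cn^2(k/n)^{5/4}.
$$

There are at most $n/2^j$ dyadic intervals $[i2^j,(i+1)2^j]$ inside $[0,n]$. The largest absolute increment of $Y^{\rm light}$ over them has expectation at most
$$
\Big(\frac n{2^j}\cdot Cn^2(2^j/n)^{5/4}\Big)^{1/4}\le C\sqrt n\,(2^j/n)^{1/16}.
$$
Every interval $[0,u]$ splits into dyadic intervals, with at most one of each length. Summing over all $j$ with $2^j\le n$ proves the lemma. ∎

**Lemma A.3.** *We have $\mathbb E\operatorname{osc}Y^{\rm heavy}\le C\sqrt n$.*

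*Proof.* Since $\operatorname{osc}q_s\le C/r_s$, the heavy steps with $\alpha_s>1$ contribute at most
$$
C\sqrt n\;\mathbb E\Big[|W|\sum_{s:\,n+s<W^2}(n+s)^{-1/2}\Big]\le2C\sqrt n\;\mathbb EW^2=2C\sqrt n .
$$

For $\ell\ge0$, let $S_\ell$ be the set of heavy steps with $2^{-\ell-1}<\alpha_s\le2^{-\ell}$. Then
$$
\mathbb E|S_\ell|\le\mathbb E\,\#\{s\ge0:\ n+s<4^{\ell+1}W^2\}\le4^{\ell+1}.
$$
By independence, $\mathbb E\big[|S_\ell|(|S_\ell|-1)\big]\le16^{\ell+1}$.

Every $s\in S_\ell$ is heavy, so $r_s<\bar r:=n2^{-8\ell}\le n$. We may assume that $\bar r\ge1$, since otherwise $S_\ell$ is empty. For such $s$, Lemma A.1 gives $q_s(u)\le\min\{C/r_s,\,1/|u-y_s|\}$. Hence
$$
|w_s|\,q_s(u)\le C2^{-\ell}\sqrt n\,\min\Big\{1,\frac{\bar r}{|u-y_s|}\Big\}. \tag{9}
$$

Suppose that $S_\ell$ is nonempty. Given $u$, choose $s'\in S_\ell$ with $y_{s'}$ nearest to $u$. Every other $s\in S_\ell$ has $|u-y_s|\ge|y_s-y_{s'}|/2$. Therefore
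$$
\max_u\sum_{s\in S_\ell}\min\Big\{1,\frac{\bar r}{|u-y_s|}\Big\}\le1+\sum_{\substack{s,s'\in S_\ell\\s\ne s'}}\min\Big\{1,\frac{2\bar r}{|y_s-y_{s'}|}\Big\}. \tag{10}
$$
Conditional on the weights, the nodes $y_s$ are independent and uniform. Using $\min\{1,z\}\le\sqrt z$, each term of the last sum has conditional mean at most
$$
\frac1n+\frac2n\sum_{1\le j\le n/2}\sqrt{2\bar r/j}\le C\sqrt{\bar r/n}=C\,16^{-\ell}.
$$
So the right side of (10) has expectation at most $C$. By (9), the steps in $S_\ell$ contribute at most $C2^{-\ell}\sqrt n$ to the expected oscillation. Summing over $\ell$ proves the lemma. ∎

*Proof of Lemma 4.1.* By Lemma 2.2, $\mathbb E\operatorname{osc}Z\le2\big(\sum_u\mathbb EZ_u^2\big)^{1/2}\le2\sqrt n$. Since $x(t)=Y^{\rm light}+Y^{\rm heavy}+Z$, the result follows from Lemmas A.2 and A.3. ∎

## Appendix B. Regular Graphs, Lower Bound on the Gap

Let $G$ be any connected $d$-regular graph, and suppose that $0\le W\le1$ has mean $\mu>0$. We start with the untouched-node argument, which is used in [4, 9] at a time of order $n\log n$. Applied to the most recent steps, it works at every later time as well.

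**Lemma B.1.** *If $t\ge\frac18n\log n$, then $\mathbb E\,\mathrm{Gap}(t)\ge c\mu\log n$.*

*Proof.* Let $s=\lceil\frac18n\log n\rceil$ and $q=1-2/n$. Let $N$ count the nodes untouched in the last $s$ steps. Then $\mathbb EN=nq^s\ge ne^{-6s/n}\ge e^{-2}n^{1/4}$.

One step misses two given nonadjacent nodes with probability $1-4/n\le q^2$. It misses two given adjacent nodes with probability $1-4/n+1/m\le\min\{q,\,q^2+1/m\}$. So the indicators in $N$ have covariance at most $0$ in the first case and at most $sq^{s-1}/m$ in the second. Thus
$$
\operatorname{Var}N\le\mathbb EN+2sq^{s-1}\le C\log n\cdot\mathbb EN,
$$
and $\Pr(N>0)\ge(\mathbb EN)^2/\mathbb EN^2\ge c$.

Condition on the last $s$ edges, and suppose that they leave a node $u$ untouched. By (1), the conditional mean of $x_u(t)=x_u(t-s)$ is $\mu(t-s)/n$. The conditional mean of the average load is $\mu t/n$. So the conditional mean of the gap is at least $\mu s/n$. ∎

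Let $t_{\rm cov}$ be the expected cover time of simple random walk on $G$, from the worst starting node. Ding, Lee and Peres [8] proved that $t_{\rm cov}$ is within absolute constant factors of $m(\mathbb E\max_u\eta_u)^2$. Here $\eta$ is the Gaussian free field pinned at one node, whose increments have variances equal to the effective resistances. Since $\mathbb E\operatorname{osc}\Gamma_\infty=2\sqrt{d/2}\;\mathbb E\max_u\eta_u$, their theorem gives
$$
c\sqrt{t_{\rm cov}/n}\le\mathbb E\operatorname{osc}\Gamma_\infty\le C\sqrt{t_{\rm cov}/n}. \tag{11}
$$

**Theorem B.2.** *For every $t\ge(nd/\lambda)\log n$,*
$$
c\Big(\frac{\mu^2}{\sqrt\rho}\sqrt{\frac{t_{\rm cov}}n}+\mu\log n\Big)\le\mathbb E\,\mathrm{Gap}(t)\le C\Big(\sqrt{\frac{t_{\rm cov}}n}+\sqrt\rho\,\log n\Big).
$$

*Proof.* The upper bound follows from Theorem 3.3, (5) and (11).

Since $\lambda\le2d$, Lemma B.1 applies. By (5), $\mathbb E\operatorname{osc}\Gamma_t\ge(1-1/n)\,\mathbb E\operatorname{osc}\Gamma_\infty$. Using $\sigma\ge\mu$, (11), Theorem 3.3 and then Lemma B.1, we get
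$$
c\mu\sqrt{t_{\rm cov}/n}\le\mathbb E\,\mathrm{Gap}(t)+C\sqrt\rho\log n\le\frac{C\sqrt\rho}\mu\,\mathbb E\,\mathrm{Gap}(t).
$$
Averaging the resulting bound with Lemma B.1 gives the lower bound. ∎

The upper bound was proved in [9] with $\rho$ in place of $\sqrt\rho$. For fixed $\mu$, the two sides match whenever $\rho$ is bounded.
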